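# Nonlinear stability and instability of the vacuum in semiclassical field theory and gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meda and Pinamonti proved linear stability of the vacuum in a model of semiclassical gravity in which a classical scalar field is driven by the renormalised Wick square of a quantum field. We solve the nonlinear problem in 3+1 dimensions, with no symmetry assumption and no ultraviolet cutoff. Apart from borderline parameters there is a dichotomy, decided by the zeros of one explicit function. Either all small localised perturbations produce global smooth Hadamard solutions that decay like $t^{-3/2}$ and scatter, or the vacuum is nonlinearly unstable. For the semiclassical Einstein equation itself, we prove that Minkowski space is nonlinearly unstable for every positive mass, every non-conformal coupling, and every renormalisation with positive Newton constant.

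## 1. Introduction

Meda and Pinamonti [MP] proposed the system
$$(\Box-m^2-\lambda\psi)\phi=0,\qquad (g_2\Box-g_1)\psi=(\lambda_1-\lambda_2\Box)\langle\phi^2\rangle \tag{1}$$
on $\mathbb R^{1+3}$, with $\Box=-\partial_t^2+\Delta$, as a model of the semiclassical Einstein equation. Here $\psi$ is classical and $\phi$ is quantised. For $\lambda_2\ne0$ the highest derivatives of $\psi$ occur inside a nonlocal, nonlinear functional, as they do in gravity. For $\lambda_2=0$, (1) is the semiclassical Yukawa model of [JMS, JKMS].

**Previous results.**

- For the linearisation of (1), [MP] proves $t^{-3/2}$ decay in a range of parameters.
- For the Yukawa model, [JMS] treats the initial value problem perturbatively. [JKMS] proposes a nonperturbative formulation without proving well-posedness.
- For gravity, linear runaway modes have long been known [Ho]. Galanda, Meda, Murro, Pinamonti and Schmid [GMMPS] establish well-posedness and instability of the linearised equations on Minkowski space.
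- Suen [Su] gave physical arguments for nonlinear instability. He also noted that a growing linear mode is not enough, because the energy constraint first appears at second order.
- The nonlinear existence theorems known to me require cosmological symmetry [PS, GS, MPS], static symmetry [Sa], conformal covariance [JM], or, for the Dirac sea, an ultraviolet cutoff [HLS].

### 1.1 Setting

Let $\hbar=1$, $m>0$, $\lambda\neq0$ and $(\lambda_1,\lambda_2)\ne(0,0)$. A constant background value of $\psi$ is absorbed in $m^2$. Put $V=\lambda\psi$ and $P=-\Box+m^2$. Let $\mathcal E$ be the space of real smooth functions supported in the cone $\mathcal C=\{t\ge1+|x|\}$.

Hadamard Cauchy data must satisfy infinitely many compatibility conditions. As in [MP, GMMPS], we therefore prepare the perturbation by compactly supported sources, one for each field.

For $V\in\mathcal E$, let $W_V$ be the two-point function for $P+V$ that equals the Minkowski vacuum for $t<1$. It is Hadamard [FSW]. Let $\mathfrak h$ be a real Hilbert space, $\Theta$ a self-adjoint contraction on it, and $J$ a smooth $\mathfrak h$-valued function with compact support in $\mathcal C$. Set
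$$W(X,X')=W_V(X,X')+\langle\chi(X),\Theta\chi(X')\rangle,\qquad (P+V)\chi=J,\quad \chi|_{t<1}=0 .$$
For $\Theta\ge0$ this is a Hadamard state. Positivity is not used below. General $\Theta$ allows any real symmetric smooth correction $w$ with compactly supported Cauchy data, by factoring those data as $|w|^{1/2}\operatorname{sgn}(w)|w|^{1/2}$.

The locally covariant Wick square [HW] is smooth. It is characterised by the locally uniform expansion, as $r=|x-y|\to0$,
$$W(t,x;t,y)=\frac1{4\pi^2r^2}+\frac{m^2+V(t,x)}{8\pi^2}(\log r+c)+\langle\phi^2\rangle(t,x)+o(1), \tag{2}$$
where $c$ is a renormalisation constant. Let $\langle\phi^2\rangle_0$ be the vacuum value. Given compactly supported $f\in\mathcal E$, we seek $\psi\in\mathcal E$ with
$$(g_2\Box-g_1)\psi=(\lambda_1-\lambda_2\Box)\big(\langle\phi^2\rangle-\langle\phi^2\rangle_0\big)+f. \tag{3}$$
Once the sources are switched off, this is the exact unforced system.

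The linear theory is governed by
$$K(z)=c_0+\frac1{16\pi^2}\int_{4m^2}^\infty\sqrt{1-\frac{4m^2}\mu}\Big(\frac1\mu-\frac1{\mu+z}\Big)d\mu,$$
$$Q(z)=g_1+g_2z+\lambda(\lambda_1+\lambda_2z)K(z),$$
where $c_0\in\mathbb R$ is determined by $c$. The function $Q$ is $-S$ in the notation of [MP]. By the closed form in [MP, Prop. 3.1], $K$ is holomorphic off $(-\infty,-4m^2]$ and continuous up to both sides of this cut. Moreover $K(z)=(16\pi^2)^{-1}\log z+O(1)$ as $|z|\to\infty$.

**Condition (S).** Every zero of $Q$ in the cut plane, including the two sides of the cut, is simple and lies in $(-4m^2,0)$.

Under (S) there are finitely many zeros $-M_j^2$, possibly none.

For example, (S) holds if $\lambda,\lambda_1>0$, $\lambda_2\ge0$, $g_2\lambda_1>\lambda_2g_1$, $Q(0)>0$ and $Q(-4m^2)\ne0$. Indeed, as in [MP], $Q/(\lambda_1+\lambda_2z)$ is then non-real off the real axis and on the open cut. It has positive derivative on $(-4m^2,\infty)$ away from its pole, and $Q\neq0$ at that pole.

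### 1.2 Results

**Theorem A (nonlinear stability).** Assume (S) and fix a compact $\mathcal K\subset\mathcal C$. There are $\varepsilon_0,C>0$ such that the following holds. If $f,J$ are smooth, supported in $\mathcal K$, and
$$\varepsilon:=\|f\|_{H^{20}}+\|J\|_{H^{20}}\le\varepsilon_0,$$
then (3) has a unique global solution $\psi\in\mathcal E$. Moreover:

1. $|\psi|+|\langle\phi^2\rangle-\langle\phi^2\rangle_0|+|\chi|\le C\varepsilon t^{-3/2}$, and the same holds for derivatives of order at most 10.
2. The expected number $\|\beta(t)\|_{HS}^2$ of particles created from the vacuum (see §2.1) is at most $C\varepsilon^2$ for all $t$.
3. There are free Klein–Gordon waves $\psi_j$ of mass $M_j$ with $\|\psi(t)-\sum_j\psi_j(t)\|_{L^2}\to0$. The interaction-picture evolution of $\phi$ converges in norm to a Bogoliubov transformation with Hilbert–Schmidt off-diagonal part.

**Theorem B (converse).** Suppose $Q$ has a zero in $\mathbb C\setminus(-\infty,0]$. Then there are a source $f$, constants $c_1,\ell>0$, and sequences $\varepsilon_n\to0$, $T_n\to\infty$ with the following property. The solution with sources $(\varepsilon_nf,0)$ exists for $t\le T_n$, and
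$$\|\psi\|_{H^4((T_n-\ell,T_n)\times\mathbb R^3)}\ge c_1 .$$

The only cases left undecided are borderline: a zero at $0$, a zero on the cut, or a multiple zero.

Next consider the semiclassical Einstein equation
$$G_{ab}+\Lambda g_{ab}=8\pi G_N\langle T_{ab}\rangle,\qquad \big(\Box_g-m^2-(\tfrac16+\nu)R\big)\phi=0, \tag{4}$$
with $\Lambda$ chosen so that the Minkowski vacuum is a solution. Divide the first equation by $8\pi G_N$, linearise, and expand at low frequency. The coefficient of $G_{ab}$ is by definition $1/(8\pi G_{\rm eff})$, where $G_{\rm eff}$ is the renormalised Newton constant.

**Theorem C (nonlinear instability of Minkowski space).** Let $m>0$, $\nu\ne0$ and $G_{\rm eff}>0$, with the remaining renormalisation constants arbitrary. There is $p>0$ such that, for every small $\varepsilon$ of either sign, all components of (4) are solved exactly on $t<0$ by a Hadamard state and a real-analytic metric
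$$g=a(t)^2(-dt^2+dx^2),\qquad a(t)=1+\varepsilon e^{pt}+O(\varepsilon^2e^{2pt}).$$
The state tends to the Minkowski vacuum as $t\to-\infty$, and $R=6\varepsilon p^2e^{pt}+O(\varepsilon^2e^{2pt})$.

Thus solutions that start arbitrarily close to the vacuum reach curvature of a fixed nonzero size. Minimal coupling is included. For $\nu\neq0$ and $G_{\rm eff}>0$, the stable regime suggested by analogy in [MP, §3.4] therefore does not exist for (4) once homogeneous perturbations are allowed.

Theorem C concerns the unreduced equation, and $p$ may be of Planck size. I do not prove well-posedness of (4) without symmetry.

**Method.** An exact formula expresses the nonlinear part of $\langle\phi^2\rangle$ through Hilbert–Schmidt operators, with no divergence and no loss of derivatives. The freely evolving densities of these operators have spacetime spectrum disjoint from the mass shells of $\psi$. A vector field argument for operators then closes the estimates.

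Several ideas are borrowed. Inverting the linear response first follows [MPS] and Lewin–Sabin [LS]. Lemma 1 is a relativistic analogue of the density estimates in [CHP]. I also use Klainerman's vector fields [Kl], a version of Shatah's normal form [Sh], and the instability scheme of [SS].

## 2. An exact formula for the Wick square

We identify operators with their position-space kernels, and write $\bar E$ and $E^T$ for the conjugate and transposed kernel. Put $|E|(x)=\|E(x,\cdot)\|_{L^2}$. Then
$$\big\||E|\big\|_2=\|E\|_{HS},\qquad |EF|\le\|F\|\,|E|,\qquad \|uE\|_{HS}\le\|u\|_2\big\||E|\big\|_\infty .$$
Let $\omega=(m^2-\Delta)^{1/2}$ and $S=(2\omega)^{-1/2}$.

### 2.1 Bogoliubov variables

In the variables $a_\pm=2^{-1/2}(\omega^{1/2}\phi\pm i\omega^{-1/2}\partial_t\phi)$, the equation $(P+V)\phi=0$ reads
$$i\partial_ta_\pm=\pm\omega a_\pm\pm B(a_++a_-),\qquad B=SV(t)S .$$
Its propagator from time $0$ has the form
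$$U(t)=\begin{pmatrix}A&\bar\beta\\ \beta&\bar A\end{pmatrix}.$$
With $\Phi(t)=S(A+\beta)$, the function $W_V(t,\cdot\,;t',\cdot)$ is the kernel of $\Phi(t)\Phi(t')^*$.

Put $\alpha=\beta A^*$ and $\gamma=\beta\beta^*$. Both $U$ and $U^*$ preserve the form $\mathrm{diag}(1,-1)$. Hence $AA^*=1+\bar\gamma$, $A^*A=1+\beta^*\beta$ and $\alpha^T=\alpha$. Consequently
$$\Phi\Phi^*=S(1+\alpha+\bar\alpha+\gamma+\bar\gamma)S,\qquad \gamma=\alpha\alpha^*-\gamma\gamma^*,\qquad \beta=\alpha A-\gamma\beta. \tag{5}$$

Let $Y=(\alpha+\gamma)B$. Differentiation gives
$$i\partial_t\alpha=-\omega\alpha-\alpha\omega-B-Y-Y^T,\qquad i\partial_t\gamma=-[\omega,\gamma]+Y-Y^* .$$
Therefore $\alpha=\alpha_1+\alpha_2$, where
$$\begin{aligned}
\alpha_1(t)&=i\int_0^te^{i(t-s)\omega}B(s)e^{i(t-s)\omega}ds,\\
\alpha_2(t)&=i\int_0^te^{i(t-s)\omega}(Y+Y^T)(s)e^{i(t-s)\omega}ds,\\
\gamma(t)&=-i\int_0^te^{i(t-s)\omega}(Y-Y^*)(s)e^{-i(t-s)\omega}ds .
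\end{aligned}\tag{6}$$

### 2.2 Free densities

Let $\varrho(E)$ be the diagonal of the kernel of $SES$, and put $n_E^\pm(t)=\varrho(e^{it\omega}Ee^{\pm it\omega})$. Define the spacetime frequency regions
$$\Sigma_+=\{\tau^2\ge|\xi|^2+4m^2\},\qquad \Sigma_-=\{|\tau|\le|\xi|\}.$$

**Lemma 1.** The spacetime Fourier transform of $n_E^\pm$ is supported in $\Sigma_\pm$, and
$$\|n^+_E\|_{L^2(\mathbb R^4)}\lesssim\|E\|_{HS},\qquad \big\||\nabla|^{1/2}n_E^-\big\|_{L^2(\mathbb R^4)}\lesssim\min(\|\omega E\|_{HS},\|E\omega\|_{HS}).$$
These bounds define $n_E^\pm$ by density. Moreover
$$\|\alpha_1(t)\|_{HS}^2\lesssim\int_{\Sigma_+}\Big|\int_0^te^{-is\tau}\hat V(s,\xi)\,ds\Big|^2d\tau\,d\xi\lesssim\|V\|^2_{L^2((0,t)\times\mathbb R^3)}. \tag{7}$$

*Proof.* In this proof write $\omega=\omega(k)$ and $\omega'=\omega(k-\xi)$. Up to a constant,
$$\hat n_E^\pm(t,\xi)=\int e^{it(\omega\pm\omega')}\hat E(k,k-\xi)(\omega\omega')^{-1/2}dk .$$
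The support claim follows from $\omega+\omega'\ge(|\xi|^2+4m^2)^{1/2}$ and $|\omega-\omega'|\le|\xi|$.

After integrating out the azimuthal angle, $dk=2\pi|\xi|^{-1}\omega\omega'\,d\omega\,d\omega'$. Hence, with $\delta_0$ the Dirac measure,
$$\int\frac{\delta_0(\tau-\omega-\omega')}{\omega\omega'}dk\le2\pi,\qquad \int\frac{\delta_0(\tau-\omega+\omega')}{\omega^3\omega'}dk\le\frac{2\pi}{m|\xi|}.$$
The second bound also holds with denominator $\omega\omega'^3$. Cauchy–Schwarz for these measures and Plancherel give the bounds on $n_E^\pm$.

The momentum kernel of $\alpha_1(t)$ has modulus $C(\omega\omega')^{-1/2}\big|\int_0^te^{-is(\omega+\omega')}\hat V(s,\xi)ds\big|$. So the first integral bound gives (7). ∎

The system (6) is a real-linear Volterra system for $(\alpha,\gamma)$ with inhomogeneity $(\alpha_1,0)$. It is uniquely solvable both in bounded operators and in Hilbert–Schmidt operators. By (7), $\alpha$ and $\gamma$ are therefore Hilbert–Schmidt. Lemma 1 and (5) give
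$$\|\varrho(\alpha_2)\|_{L^2((0,T)\times\mathbb R^3)}\lesssim\int_0^T\|Y\|_{HS}\,dt,\qquad \varrho(\gamma)=|S\alpha|^2-|S\gamma|^2. \tag{8}$$

### 2.3 Renormalisation

Functions of $-\Box$ are always retarded. That is, $F(-\Box)$ multiplies the Laplace–Fourier transform by $F(p^2+|\xi|^2)$ for large $\operatorname{Re}p$.

**Lemma 2.** For $V\in\mathcal E$ we have $\langle\phi^2\rangle-\langle\phi^2\rangle_0=K(-\Box)V+\mathcal N[V]$, where
$$\mathcal N[V]=\mathcal N_0[V]+\langle\chi,\Theta\chi\rangle,\qquad \mathcal N_0[V]=2\operatorname{Re}\varrho(\alpha_2)+2\varrho(\gamma).$$
Moreover $\mathcal N[V]\in\mathcal E$, and $\mathcal N_0[V\circ g]=\mathcal N_0[V]\circ g$ for Poincaré transformations $g$ near the identity.

*Proof.* We may take $\chi=0$ and, by causality, $V$ compactly supported. Average (2) in $y$ against $h^{-3}\eta((x-y)/h)$, where $\eta\in C_c^\infty(\mathbb R^3\setminus0)$ is real, radial and has integral 1. This multiplies $\Phi\Phi^*$ on the right by the Fourier multiplier $\eta_h=\hat\eta(hk)$, which tends strongly to 1 as $h\to0$.

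By Lemma 1, $\varrho(\alpha_2\eta_h)\to\varrho(\alpha_2)$ in $L^2$ on time strips. By (5), $\gamma$ is trace class, so $\varrho(\gamma\eta_h)\to\varrho(\gamma)$ in $L^1$.

The term $2\operatorname{Re}\varrho(\alpha_1\eta_h)$ is obtained from $V$ by the Laplace–Fourier multiplier
$$-(2\pi)^{-3}\int\hat\eta(hk)\,b(k;p,\xi)\,dk,\qquad b=\frac{\omega+\omega'}{2\omega\omega'\big((\omega+\omega')^2+p^2\big)} .$$
On $\operatorname{Re}p=1$ we have $b(k;p,\xi)-b(k;0,0)=O(\langle k\rangle^{-4})$, with a constant polynomial in $(p,\xi)$. So this difference passes to the limit by dominated convergence. For real $p$ and $q=(p,\xi)$,
$$\int\big(b(k;p,\xi)-b(k;0,0)\big)dk=\frac1{2\pi}\int_{\mathbb R^4}\frac1{|l|^2+m^2}\Big(\frac1{|l-q|^2+m^2}-\frac1{|l|^2+m^2}\Big)dl .$$
The right side converges absolutely and depends only on $z=p^2+|\xi|^2$. Evaluating at $\xi=0$ with $\mu=4\omega^2$ gives $-(2\pi)^3(K(z)-c_0)$. The identity extends to $\operatorname{Re}p>0$ by analyticity.

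After subtracting the vacuum, the remaining terms are the $b(k;0,0)$ term and the subtraction in (2). Together they equal $V$ times a number depending only on $h$ and $c$. Everything else converges, so this number converges. Its limit defines $c_0$.

The last claims hold because $\langle\phi^2\rangle$ and $K(-\Box)V$ are smooth, causal and Poincaré covariant. ∎

### 2.4 Vector fields

Let $\Gamma$ range over the ten Poincaré vector fields. For a word $\Gamma^I=\Gamma_1\cdots\Gamma_k$, put $V_s=T^1_{s_1}\cdots T^k_{s_k}V$, where $T^i$ is pull-back by the flow of $\Gamma_i$. For any object $Z$ built from $V$, define
$$D^IZ=\partial_{s_1}\cdots\partial_{s_k}Z[V_s]\big|_{s=0}.$$
For small $s$, $V_s$ vanishes for $t\le0$. The Volterra equations show that $U$ is smooth in $s$ in operator norm, and that $\alpha,\gamma$ are smooth in Hilbert–Schmidt norm, locally uniformly in $t$. We may therefore apply $D^I$ to (5), (6) and the formulas for the densities, using the Leibniz rule. By Lemma 2,
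$$\Gamma^I\mathcal N_0=2\operatorname{Re}D^I\varrho(\alpha_2)+2D^I\varrho(\gamma). \tag{9}$$

Define
$$e_k(t)=\sum_{|I|\le k}\big(\|D^I\alpha\|_{HS}+\|D^I\gamma\|_{HS}\big),\qquad r_k(t)=\sum_{|I|\le k}\big\||SD^I\alpha|+|SD^I\gamma|\big\|_\infty .$$
The operator $D^IY$ is a sum of terms $D^b(\alpha+\gamma)S(\Gamma^aV)S$ with $|a|+|b|=|I|$. Estimating such a term directly, or after transposition, gives
$$\|D^b(\alpha+\gamma)S(\Gamma^aV)S\|_{HS}\lesssim\min\big(\|\Gamma^aV\|_\infty\,e_{|b|},\ \|\Gamma^aV\|_2\,r_{|b|}\big). \tag{10}$$
From (8),
$$\|D^I\varrho(\gamma)(t)\|_2\lesssim r_{\lfloor|I|/2\rfloor}(t)\,e_{|I|}(t). \tag{11}$$

### 2.5 The fixed point equation

Put $L_0=-\lambda/Q$ and $L=(\lambda_1+\lambda_2z)L_0$. The asymptotics of $K$ show that both are bounded for large $|z|$.

Let $\kappa_0\ge0$ be the supremum of $\operatorname{Re}\sqrt z$ over the zeros of $Q$, with $\kappa_0=0$ if there are none. Since $\operatorname{Re}\sqrt{p^2+|\xi|^2}\ge\operatorname{Re}p$, both multipliers are bounded on $\operatorname{Re}p\ge\kappa$ for each $\kappa>\kappa_0$. They thus define causal operators, again written $L_0$ and $L$, which are bounded on $e^{\kappa t}L^2(\mathbb R^4)$.

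By Lorentz invariance, the symbols are bounded and holomorphic on the tube over the future timelike vectors of length greater than $\kappa$. By Paley–Wiener, the kernels are Lorentz invariant and supported in the forward cone. So $L_0$ and $L$ preserve $\mathcal E$ and commute with every $\Gamma$. By Lemma 2, equation (3) is equivalent to
$$V=\mathcal F(V):=L\,\mathcal N[V]+L_0f. \tag{12}$$

## 3. Finite times and the proof of Theorem B

In this section the $\Gamma$ are translations only, and $e_k$ also includes the energy norms of $\partial^a\chi$ for $|a|\le k$. Write $|V|_k(t)=\sum_{|a|\le k}\|\partial^aV(t)\|_2$ and $H^k_t=H^k((-\infty,t)\times\mathbb R^3)$.

A spatial translation of $V$ translates both arguments of the kernels $\alpha$ and $\gamma$. Sobolev's inequality for the $L^2$-valued function $x\mapsto(SD^I\alpha)(x,x+\cdot)$, and likewise for $\gamma$, therefore gives $r_k\lesssim e_{k+2}$. Combine this with (6)–(11) and the energy inequality for $\chi$. For $k\ge4$ we get, with constants independent of $t$,
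$$\begin{aligned}
e_k(t)&\lesssim\|V\|_{H^k_t}+\int_0^t|J|_k+\int_0^t|V|_k\,e_k,\\
\|\mathcal N[V]\|_{H^k_t}&\lesssim\int_0^t|V|_k\,e_k+\Big(\int_0^te_k^4\Big)^{1/2}.
\end{aligned}\tag{13}$$

The same product estimates give two variants.

- For $k\ge5$ we may replace $|V|_ke_k$ by $|V|_ke_{k-1}+|V|_{k-1}e_k$, and $e_k^2$ by $e_ke_{k-1}$.
- All nonlinear terms are bilinear. So (13) holds for the difference of two potentials, with no $J$ term and with one factor of each bilinear term replaced by the corresponding difference.

**Lemma 3.** For any parameters and any $T$, equation (12) has at most one smooth solution supported in $\mathcal C$ on $t\le T$. If the iterates $V_0=0$, $V_{n+1}=\mathcal F(V_n)$ are bounded in $H^4_T$, they converge in every $H^k_T$ to a solution.

*Proof.* For $\kappa\ge1$ let $\|V\|_{k;\kappa}=\sup_{0\le t\le T}e^{-\kappa t}\|V\|_{H^k_t}$. Splitting $(0,t)$ into intervals of length $1/\kappa$ gives
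$$\int_0^t|V|_k\lesssim\kappa^{-1/2}e^{\kappa t}\|V\|_{k;\kappa}.$$

Let $V,V'$ lie in a bounded subset of $H^4_T$. Below, $C$ depends on $T$, the sources and the bounded set, but not on $\kappa$. Gronwall's inequality bounds $e_4$ by $C$, and its difference version by $Ce^{\kappa t}\|V-V'\|_{4;\kappa}$. The second line of (13), Cauchy–Schwarz, and the boundedness of $L$ on $H^4_t$ for $t\le T$ then give
$$\|\mathcal F(V)-\mathcal F(V')\|_{4;\kappa}\le C\kappa^{-1/2}\|V-V'\|_{4;\kappa}.$$
Taking $\kappa$ large proves uniqueness and convergence in $H^4_T$.

For $k\ge5$ and $V$ bounded in $H^{k-1}_T$, the first variant gives in the same way
$$\|\mathcal F(V)\|_{k;\kappa}\le C+C\kappa^{-1/2}\|V\|_{k;\kappa}.$$
By induction the iterates are bounded in every $H^k_T$. They converge there by interpolation. ∎

**Proof of Theorem B.** Now $\kappa_0>0$. Put $\kappa_1=\frac34\kappa_0$, and choose $p_0$ with $Q(p_0^2)=0$ and $\operatorname{Re}p_0>\kappa_1$. Choose $f$ with $\int e^{-p_0t}f\,dt\,dx\ne0$, and let $\mu(t)=\|L_0f\|_{H^4_t}$.

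The function $e^{-\kappa_1t}\mu(t)$ is unbounded. Otherwise, since $L_0f$ is supported in $\mathcal C$, the Laplace transform of $\int L_0f\,dx$ would be holomorphic for $\operatorname{Re}p>\kappa_1$. But it has a pole at $p_0$. So there are $T=T_n\to\infty$ with $\mu(T)\to\infty$ and $\mu(t)\le e^{\kappa_1(t-T)}\mu(T)$ for all $t\le T$.

For small fixed $\delta$, put $\varepsilon_n=\delta/\mu(T)$ and
$$\|V\|_*=\sup_{t\le T}e^{\kappa_1(T-t)}\|V\|_{H^4_t}.$$
Then $\|\varepsilon_nL_0f\|_*=\|\varepsilon_nL_0f\|_{H^4_T}=\delta$. If $\|V\|_*\le2\delta$, then (13) gives
$$e_4(t)\lesssim\delta e^{\kappa_1(t-T)},\qquad \|\mathcal N[V]\|_{H^4_t}\lesssim\delta^2e^{2\kappa_1(t-T)}.$$
The operator $L$ is causal and bounded on $e^{\kappa t}L^2$ for $\kappa\in(\kappa_0,2\kappa_1)$. Hence $\|L\mathcal N[V]\|_*\le C\delta^2$, with $C$ independent of $T$.

Take $C\delta\le\frac12$. The iterates then stay in the ball $\|V\|_*\le2\delta$, and Lemma 3 gives a solution with $\|V\|_{H^4_T}\ge\delta/2$. Since $\|V\|_{H^4_{T-\ell}}\le2\delta e^{-\kappa_1\ell}$, a large fixed $\ell$ finishes the proof. ∎

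## 4. Global linear estimates

Assume (S), and put $\omega_j=(M_j^2-\Delta)^{1/2}$. Define $\|V\|_T$ as the infimum of
$$\|v\|_{L^2((0,T)\times\mathbb R^3)}+\sum_{j,\pm}\int_0^T\|d_{j,\pm}(s)\|_{H^{1/2}}ds$$
over all decompositions
$$V(t)=v(t)+\sum_{j,\pm}\int_0^te^{\pm i(t-s)\omega_j}d_{j,\pm}(s)\,ds,\qquad 0\le t\le T. \tag{14}$$
Let $\|V\|_{k,T}=\sum_{|I|\le k}\|\Gamma^IV\|_T$, now with all ten vector fields. All constants below are independent of $T$.

Call a multiplier *admissible* if it equals $\sum_jc_j/(z+M_j^2)$ plus a bounded holomorphic function on the cut plane. Under (S), the multipliers $L$, $L_0$, $KL_0$ and $1+KL=(g_1+g_2z)/Q$ are admissible.

Since $0<M_j<2m$, direct integration gives the nonresonance bounds
$$\int_{(\tau,\xi)\in\Sigma_+}\frac{d\tau}{(|\tau|-\omega_j(\xi))^2}\lesssim\langle\xi\rangle,\qquad \int_{(\tau,\xi)\in\Sigma_-}\frac{d\tau}{(|\tau|-\omega_j(\xi))^2}\lesssim|\xi|. \tag{15}$$

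**Lemma 4.** Let $\mathcal L$ be admissible, and let $n$ vanish for $t<0$. Norms are taken over $0<t<T$.

(a) $\|\mathcal Ln\|_T\lesssim\|n\|_{L^2L^2}+\|n\|_{L^1L^2}$.

(b) If $n(t)=\int_0^tn^+_{E(s)}(t-s)\,ds$, then $\|\mathcal Ln\|_T\lesssim\int_0^T\|E\|_{HS}$.

(c) If $n(t)=\int_0^tn^-_{E(s)-E(s)^*}(t-s)\,ds$, then $\|\mathcal Ln\|_T\lesssim\|n\|_{L^2L^2}+\int_0^T\|E\omega\|_{HS}$.

*Proof.* The bounded part of $\mathcal L$ is causal and bounded on $L^2$. In each case the right side controls $\|n\|_{L^2L^2}$, using Lemma 1 for (b). It remains to treat $G_j=(-\Box+M_j^2)^{-1}$. Part (a) is then Duhamel's formula.

For (b) and (c), fix $s$. Let $u(t)$ be the integrand, defined for all $t\in\mathbb R$, with spacetime Fourier transform $\tilde u$ supported in $\Sigma_\pm$. Define $u^\sharp$ by dividing $\tilde u$ by $\omega_j^2-\tau^2$, which is bounded away from zero on $\Sigma_\pm$. Then
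$$G_j(1_{t>s}u)=1_{t>s}(u^\sharp-u^\flat),$$
where $u^\flat$ is the free wave of mass $M_j$ with the same Cauchy data as $u^\sharp$ at time $s$. These data satisfy
$$\|u^\sharp(s)\|_{H^{1/2}}+\|\partial_tu^\sharp(s)\|_{H^{-1/2}}\lesssim\Big\|\langle\xi\rangle^{-1/2}\int\frac{|\tilde u(\tau,\xi)|}{\big||\tau|-\omega_j\big|}d\tau\Big\|_{L^2_\xi}.$$
By (15), this is $\lesssim\|u\|_{L^2}$ in case (b) and $\lesssim\||\nabla|^{1/2}u\|_{L^2}$ in case (c). By Lemma 1, the $u^\flat$ terms give the Duhamel part of (14) with the required bound.

In case (b), $\|u^\sharp\|_{L^2}\lesssim\|u\|_{L^2}$. In case (c), $z=|\xi|^2-\tau^2\in[0,|\xi|^2]$, so
$$\big|(z+M_j^2)^{-1}-M_j^{-2}\big|\lesssim\min(1,|\xi|^2)\le|\xi|^{1/2}.$$
Hence $\|u^\sharp-M_j^{-2}u\|_{L^2}\lesssim\||\nabla|^{1/2}u\|_{L^2}$, while the terms $M_j^{-2}1_{t>s}u$ integrate to $M_j^{-2}n$. In both cases, integration in $s$ gives the $L^2$ part of (14). ∎

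We need two Sobolev inequalities. Let $X\in\mathbb R^4$ have Euclidean length $R\ge1$. Let $O_X$ be the set of points within distance $R/2$ of $X$ that have the same Minkowski square as $X$. Then
$$|q(X)|\lesssim R^{-3}\sum_{|I|\le3}\int_{O_X}|\Gamma^Iq|\,d\sigma\lesssim R^{-3}\sum_{|I|\le4}\int_{|X'|\le2R}|\Gamma^Iq|\,dX', \tag{16}$$
where $d\sigma$ is Euclidean surface measure.

For the first inequality, use only the Lorentz fields and scale to $R=1$. These fields span the tangent space of $O_X$ at every point, including on the light cone. So the embedding $W^{3,1}\subset L^\infty$ in dimension three applies, uniformly in $X$ by compactness. The second inequality is the trace inequality on a collar of fixed width, since $O_X$ has curvature $O(1/R)$.

**Lemma 5.** For $V\in\mathcal E$ and $T\ge1$:

(a) $\|\alpha_1(T)\|_{HS}\lesssim\|V\|_T$ and $\int_0^T\|V(t)\|_2\,dt\lesssim T\|V\|_T$.

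(b) $\|V(T)\|_2\lesssim\|V\|_{1,T}$ and $\|V(T)\|_\infty\lesssim T^{-3/2}\|V\|_{4,2T}$.

*Proof.* (a) The operator $\alpha_1$ is linear in $V$. For the part $v$ use (7). For $1_{t>s}e^{\pm i(t-s)\omega_j}d$, the inner integral in (7) is at most $2|\hat d(\xi)|/(|\tau|-\omega_j)$. So (15) gives the bound $\|d\|_{H^{1/2}}$. The second claim is immediate from (14).

(b) We first show that, for any 1-Lipschitz $h:\mathbb R^3\to[0,T]$,
$$\|V(h(x),x)\|_{L^2_x}\lesssim\|(1+\partial_t)V\|_T. \tag{17}$$
Decompose $(1+\partial_t)V$ as in (14). By mollifying in $x$ and passing to the limit, we may assume all terms are smooth in $x$. Recover $V$ by convolving in time with $e^{-t}1_{t>0}$.

The contribution of $v$ is at most $\|v(\cdot,x)\|_{L^2(0,T)}$ pointwise. The function $1_{t>s}e^{\pm i(t-s)\omega_j}d$ contributes
$$1_{t>s}\big(e^{\pm i(t-s)\omega_j}-e^{-(t-s)}\big)(1\pm i\omega_j)^{-1}d. \tag{18}$$
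The second term is bounded pointwise by $|(1\pm i\omega_j)^{-1}d|(x)$. The first is a free wave $u$ with energy $\lesssim\|d\|_2^2$, and its energy flux through the graph of $h$ controls $M_j^2\int|u(h(x),x)|^2dx$. This proves (17).

Taking $h\equiv T$ gives the first claim. For $X=(T,x_0)\in\mathcal C$, the set $O_X$ lies in the graph of
$$h(x)=\min\big((T^2-|x_0|^2+|x|^2)^{1/2},\,2T\big).$$
Apply the first inequality in (16) to $q=|V|^2$, and then (17) to each $\Gamma^IV$. ∎

The proof of (b) works for any positive masses and for Hilbert-space-valued functions.

## 5. Proof of Theorem A

Suppose that $V\in\mathcal E$, $\varepsilon,\delta\le1$, and
$$\|V\|_{15,T}+T^{-1/4}\|V\|_{20,T}\le\delta\qquad\text{for all }T\ge1. \tag{19}$$
We show that $\mathcal F(V)$ satisfies (19) with $C(\varepsilon+\delta^2)$ in place of $\delta$. Here $e_k$ and $r_k$ are as in §2.4. They vanish for $t\le1$.

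Lemma 5 gives
$$\|\Gamma^IV(t)\|_\infty\lesssim\delta t^{-5/4}\quad(|I|\le16),\qquad \|\Gamma^IV(t)\|_2\lesssim\delta\quad(|I|\le14). \tag{20}$$
Summing Lemma 5(a) over dyadic time intervals gives, for $|I|\le20$,
$$\int_1^Tt^{-1}\|\Gamma^IV\|_2\,dt\lesssim\delta T^{1/4},\qquad \int_1^\infty t^{-3/2}\|\Gamma^IV\|_2\,dt\lesssim\delta. \tag{21}$$
By (6) and Lemma 5(a),
$$e_k(t)\lesssim\|V\|_{k,t}+\sum_{|I|\le k}\int_0^t\|D^IY\|_{HS}. \tag{22}$$

### Step 1. Low-order bounds

By (20), $\int\|D^IB\|\,dt\lesssim\delta$ for $|I|\le16$. Gronwall's inequality gives $\|D^IU(t)\|\lesssim1$ for these $I$. With (22) and the first bound in (10), it also gives $e_{15}\lesssim\delta$. The last identity in (5) then yields
$$\|D^I\beta(t)\|_{HS}\lesssim\delta\qquad(|I|\le15). \tag{23}$$
By interpolation, $\|\omega^{-1/2}u\,\omega^{1/2}\|\lesssim\|u\|_{W^{1,\infty}}$. Hence
$$\int_0^\infty\|(D^IY)\omega\|_{HS}\,dt\lesssim\delta^2\qquad(|I|\le15). \tag{24}$$

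### Step 2. Pointwise decay of the state

We claim that
$$r_{10}(t)\lesssim\delta/t. \tag{25}$$

Regard $\Phi=\Phi[V]$ as a map from $L^2(\mathbb R^3)$ to functions on $\mathbb R^4$. Let $T_g$ be pull-back by $g$. Let $\pi(g)$ be the unitary one-particle action, defined by $T_g\Phi[0]=\Phi[0]\pi(g)$. Uniqueness for the retarded problem gives $\Phi[V\circ g]=T_g\Phi[V]\pi(g)^{-1}$. Therefore
$$D^I\Phi=\mathbf d^I\Phi,\qquad\text{where}\quad \mathbf d_\Gamma E=\Gamma E-E\,d\pi(\Gamma).$$
All identities here are applied to Schwartz vectors, which form a core invariant under $\pi$.

We have $SD^I\beta=\Pi D^I\Phi$, where $\Pi=\frac12(1-i\omega^{-1}\partial_t)$. Translations and rotations commute with $\Pi$. Boosts act on symbols by $\pm(\tau\partial_{\xi_i}+\xi_i\partial_\tau)$, and
$$(\tau\partial_{\xi_i}+\xi_i\partial_\tau)\frac\tau\omega=\frac{\xi_i}{\omega^3}(\omega^2-\tau^2).$$
So a boost commutator with $\Pi$ is a spatial multiplier of order $-2$ composed with $P$. Since $P$ commutes with $\Gamma$, induction shows that a $k$-fold commutator has the form $\sum_{l<k}c_l\,\partial_t^lP$, with $c_l$ a spatial multiplier of order $-2-l$. Also, $PD^I\Phi$ is a sum of terms $-(\Gamma^aV)D^b\Phi$.

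Let $|I|\le10$ and $|I'|\le4$. It follows that $\mathbf d^{I'}(SD^I\beta)$ is the sum of $SD^{I'}D^I\beta$ and of terms
$$c_l\,(\partial_t^{l'}\Gamma^aV)\,\partial_t^{l''}D^b\Phi,\qquad l=l'+l''\le3,\quad l+|a|+|b|\le13 .$$
The operator $\omega^{-l''}\partial_t^{l''}D^b\Phi(t)$ is uniformly bounded on $L^2$. For $l''\le1$ this follows from the bound on $D^bU$. For $l''=2,3$ it then follows from $\partial_t^2\Phi=-(\omega^2+V)\Phi$ and (20).

Next, $\|c_l\,u\,\omega^{l''}\|_{HS}\lesssim\|u\|_{H^{l''}}$, because the momentum kernel is $O(\langle k\rangle^{-2}\langle k-k'\rangle^{l''}|\hat u(k-k')|)$. With (20) and (23) we obtain
$$\sup_t\|\mathbf d^{I'}(SD^I\beta)(t)\|_{HS}\lesssim\delta .$$

Let $E=\theta(X/R)\,SD^I\beta$, where $\theta\in C_c^\infty(\mathbb R^4)$ equals 1 on the ball of radius 2 and $R\ge1$. For $|I'|\le4$, the operator $\mathbf d^{I'}E$ is Hilbert–Schmidt from $L^2(\mathbb R^3)$ to $L^2(\mathbb R^4)$, with squared norm $\lesssim R\delta^2$.

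The $\mathbf d_\Gamma$ generate the unitary action $E\mapsto T_gE\pi(g)^{-1}$ on this Hilbert–Schmidt space. The map $(E,E')\mapsto\langle E(X,\cdot),E'(X,\cdot)\rangle$ is bounded into $L^1(\mathbb R^4)$ and intertwines that action with $T_g$. The Leibniz rule therefore gives $\|\Gamma^{I'}(|E|^2)\|_{L^1}\lesssim R\delta^2$.

Apply (16) to $q=|E|^2$. We get $|SD^I\beta|(X)\lesssim\delta/|X|$. Finally $S\alpha=(S\beta)A^*$ and $S\gamma=(S\beta)\beta^*$, so (25) follows from Step 1.

### Step 3. Top-order bounds

Let $|I|\le20$. In (10), use the first bound if $|a|\le16$. Otherwise $|b|\le3$, and we use the second bound with (25). Thus
$$\|D^IY\|_{HS}\lesssim\delta t^{-5/4}e_{20}(t)+\delta t^{-1}\sum_{|a|\le20}\|\Gamma^aV(t)\|_2 .$$
By (21), (22) and Gronwall's inequality, $e_{20}(t)\lesssim\delta t^{1/4}$. Using also (11) and (25),
$$\int_0^T\|D^IY\|_{HS}\,dt\lesssim\delta^2T^{1/4},\qquad \|D^I\varrho(\gamma)(t)\|_2\lesssim\delta^2t^{-3/4}\qquad(|I|\le20). \tag{26}$$

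### Step 4. The field $\chi$

We have $P\Gamma^I\chi=\Gamma^IJ-\sum(\Gamma^aV)\Gamma^b\chi$. For $|I|\le16$, the energy inequality and (20) bound both the energy norm of $\Gamma^I\chi$ and $\|P\Gamma^I\chi\|_{L^1L^2}$ by $C\varepsilon$. Lemma 5(b), with mass $m$, gives $|\Gamma^I\chi|\lesssim\varepsilon t^{-3/2}$ for $|I|\le12$.

For $|I|\le20$, the terms with $|a|\ge17$ have $|b|\le3$, so they are controlled by the second bound in (21). The energy norms are therefore again $O(\varepsilon)$. Hence
$$\|\Gamma^I\langle\chi,\Theta\chi\rangle(t)\|_2\lesssim\varepsilon^2t^{-3/2}\qquad(|I|\le20). \tag{27}$$

### Step 5. Closing the estimate

Let $\mathcal L$ be admissible. Commute $\Gamma^I$ through $\mathcal L$, use (9), and estimate each term in $\|\cdot\|_T$.

- The terms with $f$ and $\langle\chi,\Theta\chi\rangle$ are $O(\varepsilon)$, by Lemma 4(a) and (27).
- By Lemma 4(b), (24) and (26), the term $\mathcal LD^I\varrho(\alpha_2)$ is $O(\delta^2)$ for $|I|\le15$ and $O(\delta^2T^{1/4})$ for $|I|\le20$. The same holds with $\varrho(\alpha_2)$ replaced by its conjugate.
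- By (26), $D^I\varrho(\gamma)$ is $O(\delta^2)$ in $L^2L^2$ and $O(\delta^2T^{1/4})$ in $L^1L^2$. So Lemma 4(a) bounds $\mathcal LD^I\varrho(\gamma)$ by $C\delta^2T^{1/4}$ for $|I|\le20$. For $|I|\le15$, Lemma 4(c) and (24) bound it by $C\delta^2$.

Thus $\mathcal F(V)$ satisfies (19) with $C(\varepsilon+\delta^2)$ in place of $\delta$. Take $\delta=2C\varepsilon$ and $\varepsilon_0$ small. Then all Picard iterates satisfy (19).

By (20) the iterates are bounded in each $H^4_T$. Lemma 3 gives a unique global smooth solution. It satisfies (19), because $\|\cdot\|_T$ is dominated by the $L^2$ norm on the strip.

### Step 6. Asymptotics

By (12),
$$\langle\phi^2\rangle-\langle\phi^2\rangle_0=(1+KL)\mathcal N[V]+KL_0f .$$
Both multipliers are admissible, so this function also satisfies (19) with bound $C\varepsilon$. Lemma 5(b), with the uniform bound on $\|\cdot\|_{15,T}$, and Step 4 give assertion 1. Assertion 2 is (23).

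Step 5 produces a decomposition (14) of $(1+\partial_t)V$ that is independent of $T$ and has finite norm on $(0,\infty)$. Convolve it with $e^{-t}1_{t>0}$. The contributions of $v$ and of the second term of (18) tend to zero in $L^2_x$. The first term of (18) is asymptotic to a free wave, because $d_{j,\pm}\in L^1H^{1/2}$. This proves scattering of $\psi$.

Since $\int\|B\|\,dt<\infty$, the operator $\mathrm{diag}(e^{it\omega},e^{-it\omega})U(t)$ converges in norm. The off-diagonal part of the limit is Hilbert–Schmidt, by (23) and lower semicontinuity. ∎

## 6. Proof of Theorem C

We use two published facts.

**(i)** [Mo, HW] In a Hadamard state, $\langle T_{ab}\rangle$ is conserved. It is obtained by point splitting with a local subtraction, and its trace is
$$\langle T\rangle=(3\nu\Box_g-m^2)\langle\phi^2\rangle+k_1m^4+k_2m^2R+k_3\Box_gR+\mathcal R. \tag{28}$$
Here the $k_i$ are constants and $\mathcal R$ is a scalar quadratic in the curvature.

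**(ii)** [GW, Thm. 1.1] Suppose $m>0$ and $V(t)$ decays exponentially, with all derivatives, as $|t|\to\infty$. Then the in-vacuum of $P+V$ is Hadamard.

For $g=a(t)^2(-dt^2+dx^2)$ we have $R=6a''/a^3$. The field $a\phi$ solves $(P+V)(a\phi)=0$, with
$$V=m^2(a^2-1)+6\nu a''/a .$$
We use the in-vacuum. Its modes satisfy $u_k''+(\omega^2+V)u_k=0$ and $u_k\sim e^{-i\omega t}$ as $t\to-\infty$, where now $\omega=\omega(k)$. For the metrics constructed below it is Hadamard on $t<0$. This follows from (ii), after cutting $V$ off in the future, and from conformal invariance of the Hadamard condition.

### Step 1. The Wick square as an analytic map

Fix $p>0$, to be chosen later, and put $\zeta=e^{pt}$. Let $\mathcal W^{j,l}$ be the Banach algebra of real power series $\sum_{n\ge0} u_n\zeta^n$ with
$$\sum_n(1+n)^j\log^l(2+n)\,|u_n|<\infty .$$
Take $a=1+h$, with $h\in\mathcal W^{4,1}$ small and $h_0=0$. Then $V,R\in\mathcal W^{2,1}$ depend analytically on $h$, and $V_0=0$.

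The function $y=|u_k|^2$ is the unique solution of
$$y'''+4(\omega^2+V)y'+2V'y=0 \tag{29}$$
with $(y,y',y'')\to(1,0,0)$ as $t\to-\infty$. In power series, this equation reads $y=1+\mathcal B_\omega(V,y)$, where
$$\mathcal B_\omega(V,y)_n=-\frac1{n^2p^2+4\omega^2}\sum_{i+j=n}\frac{2i+4j}n\,V_iy_j\qquad(n\ge1).$$
The bilinear map $\mathcal B_\omega$ has norm $O(\omega^{-2})$ on $\mathcal W^{2,0}$. For small $V$, the Neumann series therefore converges for all $k$, and $y-1-\mathcal B_\omega(V,1)=O(\|V\|^2\omega^{-4})$. Hence
$$\mathcal N_0[V]=\int\big(y-1-\mathcal B_\omega(V,1)\big)\frac{dk}{(2\pi)^32\omega}$$
is analytic with values in $\mathcal W^{2,0}$, and vanishes to second order at $V=0$.

The linear term is renormalised exactly as in Lemma 2, at $\xi=0$. It becomes $KV=\sum_nK(n^2p^2)V_n\zeta^n\in\mathcal W^{2,0}$.

Consider two points at equal times and coordinate distance $r$. Their squared geodesic distance is $a^2r^2\big(1+(a'/a)^2r^2/12+O(r^4)\big)$. The square root of the van Vleck determinant is $1+\big(a''/a+(a'/a)^2\big)r^2/12+O(r^4)$. Comparing the curved and flat Hadamard subtractions gives
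$$\langle\phi^2\rangle_g=a^{-2}\big(\langle\phi^2\rangle_0+KV+\mathcal N_0[V]\big)-\frac{m^2+\nu R}{8\pi^2}\log a+k_4R+k_5m^2, \tag{30}$$
with constants $k_4,k_5$; compare [MPS].

On functions of $t$, $\Box_gu=-a^{-4}(a^2u')'$. So (28) and (30) show that
$$\mathcal T(h):=\frac{R-4\Lambda}{8\pi G_N}+\langle T\rangle$$
is analytic in $h$, with values in $\mathcal W^{0,0}$. By the choice of $\Lambda$, $\mathcal T(0)=0$. The trace of (4) is the equation $\mathcal T(h)=0$.

### Step 2. A growing mode

Linearise on $h=e^{\sqrt z\,t}$. Then $R=6zh$ and $V=2(m^2+3\nu z)h$. The variation of (30) is
$$\big[2(m^2+3\nu z)(K(z)-K(0))+k_6z+k_7\big]h .$$
The constant $k_7$ vanishes. Indeed, the case $z=0$ describes constant $a$ with its vacuum, for which $y=(1+V/\omega^2)^{-1/2}$. That is Minkowski space in rescaled coordinates, so $\langle\phi^2\rangle_g$ is unchanged.

Therefore $\mathcal T'(0)\zeta^n=Q_g(n^2p^2)\zeta^n$, where
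$$Q_g(z)=b_1z+b_2z^2-2(m^2+3\nu z)^2\big(K(z)-K(0)\big)$$
for real constants $b_1,b_2$.

By the definition of $G_{\rm eff}$, we have $Q_g'(0)=6/(8\pi G_{\rm eff})>0$. Since $\nu\ne0$,
$$Q_g(z)\sim-\frac{9\nu^2}{8\pi^2}z^2\log z\qquad(z\to+\infty).$$
So $Q_g$ has a largest positive zero. Call it $p^2$. Then $|Q_g(n^2p^2)|$ is comparable to $n^4\log n$ for all $n\ge2$.

### Step 3. The trace equation

Write $h=\varepsilon\zeta+w$, with $w$ divisible by $\zeta^2$. The nonlinear terms of $\mathcal T$ are divisible by $\zeta^2$, and $Q_g(p^2)=0$. So $\mathcal T(h)$ is divisible by $\zeta^2$.

By Step 2, $\mathcal T'(0)$ is an isomorphism between the subspaces of $\mathcal W^{4,1}$ and $\mathcal W^{0,0}$ of series divisible by $\zeta^2$. The implicit function theorem gives $w=O(\varepsilon^2)$ with $\mathcal T(\varepsilon\zeta+w)=0$.

### Step 4. The constraint

The tensor $G_{ab}+\Lambda g_{ab}-8\pi G_N\langle T_{ab}\rangle$ is conserved, traceless, homogeneous and isotropic. Its energy density is therefore $C_*a^{-4}$ for a constant $C_*$, and the whole tensor vanishes if $C_*=0$. It suffices to show that $\langle T_{00}\rangle$ tends to its Minkowski value as $t\to-\infty$.

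By (29),
$$y-1=-\frac1{4\omega^2}\int_{-\infty}^t(y'''+4Vy'+2V'y).$$
The function $y-1$ is holomorphic in $|\zeta|<1$, vanishes at $\zeta=0$, and is $O(\omega^{-2})$. Iterate the identity, using Cauchy estimates on smaller discs. For $t\le-1$ this gives
$$y=1-\frac V{2\omega^2}+\frac{V''+3V^2}{8\omega^4}+O(e^{pt}\omega^{-6}),$$
with the same remainder bound for each time derivative.

At equal times, the point-split energy density is a linear combination of the integrals $\int e^{ik\cdot(x-x')}F\,dk/\omega$, where $F$ is one of
$$y,\qquad y',\qquad |k|^2y,\qquad |u_k'|^2=\tfrac12y''+(\omega^2+V)y .$$
The coefficients are smooth functions of a finite jet of $a$ at $t$. By the expansion of $y$, each integral splits into two parts:

- a combination of the Fourier transforms of $\omega,\omega^{-1},\omega^{-3}$, with coefficients polynomial in the jet of $V$;
- a remainder that is continuous at $x=x'$ and is $O(e^{pt})$.

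The finite part of the Hadamard subtraction is also a smooth function of a finite jet of $a$. Taking finite parts as $x'\to x$ gives
$$\langle T_{00}\rangle(t)=\mathcal H\big(a(t),a'(t),\dots\big)+O(e^{pt}).$$
Here $\mathcal H$ is smooth, and its value at the flat jet is the Minkowski value. The jet of $a$ tends to the flat jet as $t\to-\infty$. Hence $C_*=0$, and all components of (4) hold. ∎
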